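\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\str}{\mathbf}
\newcommand{\zero}{\mathtt 0}
\newcommand{\one}{\mathtt 1}
\newcommand{\NN}{\mathbb N}
\newcommand{\p}{\mathbf P}
\newcommand{\q}{\mathbf Q}
\newcommand{\spt}{\mathbf{SPT}}
\newcommand{\mpt}{\mathbf{MPT}}
\newcommand{\cz}{\mathbf C_0}
\newcommand{\I}{\mathbf I}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\T}{\mathcal T}
\newcommand{\Get}{\mathsf{Get}}
\newcommand{\Walk}{\mathsf{Walk}}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}

\title{Type-two Polynomial-time and the Composition Hierarchy}
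\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kapron and Steinberg showed that the type-two polynomial-time functionals are generated, under lambda-abstraction and application, by either of two classes of operators: strong polynomial-time ($\spt$) and moderate polynomial-time ($\mpt$).
We prove that composition of operators alone suffices, and we find the number of factors needed.
An operator whose running time is bounded by a second-order polynomial of depth $d$ is a composition of $d+1$ operators from $\mpt$, and also of $d+2$ operators from $\spt$.
Both numbers are optimal for every $d\ge1$.
Thus both composition hierarchies are infinite, and $\mpt\circ\mpt$ is not all of polynomial time.
This answers questions of Kapron and Steinberg.
We also determine every inclusion between finite products of the two classes.
One consequence is that the published inclusion $\mpt\subseteq\spt\circ\spt$ is false: three factors are necessary and sufficient.
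\end{abstract}

\noindent\textbf{Keywords:} feasible functionals; type-two polynomial time; oracle Turing machine; length revision; lookahead revision; hierarchy theorem

\tableofcontents

\section{Introduction}

A large program is usually built in layers, each of which uses the one below as a library.
One would like to certify its efficiency by inspecting one layer at a time.
A layer can be modelled by an oracle Turing machine, which transforms the string function it is given into a new string function, and stacking layers then amounts to composing operators.
This raises two questions.
Can every feasible operator be built from layers that obey a simple rule?
If so, how many layers does it take?

The meaning of `feasible' is well established here.
Following a question of Constable \cite{Con}, Mehlhorn \cite{Meh} defined a class $\p$ of type-two functionals by a recursion scheme.
Kapron and Cook \cite{KC} proved that it consists of what oracle machines compute in time bounded by a \textbf{second-order polynomial}.
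A simpler requirement, due to Cook \cite{Cook}, bounds the time by an ordinary polynomial in the lengths of the input and of the oracle answers received.
It is too weak on its own, since a machine can feed growing answers back to the oracle.
Kawamura and Steinberg \cite{KaS} added the rule that the record for the longest answer may be broken only a constant number of times, which gives the class $\spt$.
Kapron and Steinberg \cite{KS} imposed the same rule on the queries instead, which gives $\mpt$.
They proved that $\spt\subsetneq\mpt\subsetneq\p$, and their main theorem states that
\[ \lambda(\spt)_2=\lambda(\mpt)_2=\p, \]
where $\lambda(\X)_2$ consists of the type-two functionals denoted by simply typed lambda-terms with constants from $\X$.

Later work has carried this theorem to other formalisms.
There are iterators with a bounded number of revisions \cite{KS19}, a tiered imperative language based on $\mpt$ \cite{HKMP1}, and a type system based on $\spt$ \cite{HKMP3}.
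Closest to our topic is a result of Hainry, Kapron, Marion and P\'echoux \cite{HKMP2}.
They remove general lambda-abstraction from a complete language for $\p$, at the price of keeping closures, that is, first-order abstractions with free variables that are passed to procedures.
To our knowledge, the questions about composition in the conclusion of \cite{KS} have remained open.
They ask whether $\mpt\circ\mpt$ equals $\p$, whether allowing more factors gives strictly larger classes, and whether there is a direct decomposition of a feasible operator into few factors.

The present paper answers these questions.
Our main result (Theorem~\ref{th:main}) replaces the lambda-closure by plain composition:
\[ \p=\bigcup_{k\ge1}\spt^k=\bigcup_{k\ge1}\mpt^k. \]
A time bound of depth $d\ge1$ leads to $d+2$ factors from $\spt$, or $d+1$ factors from $\mpt$, and neither number can be lowered.
Moreover, every finite product of the two classes, in any order, is equal to one of the classes in the infinite sequence
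\[
\spt\subsetneq
\begin{Bmatrix}\mpt\\ \spt^2\end{Bmatrix}
\subsetneq\mpt\circ\spt\subsetneq
\begin{Bmatrix}\mpt^2\\ \spt^3\end{Bmatrix}
\subsetneq\spt\circ\mpt\circ\spt\subsetneq\cdots,
\]
where two classes in the same braces are incomparable.
The first pair of braces contradicts the factorization $\mpt\subseteq\spt\circ\spt$ stated as Theorem~3.10 of \cite{KS}.
Remark~\ref{rem:error} locates the gap in its proof.
The main theorem of \cite{KS} does not depend on that factorization.

Several of our ingredients come from earlier work.
Viewing one factor as an exception handler that restarts another is the idea of \cite{KS}, and our handler is a relative of the iterators in \cite{KS19}.
Working through a second-order polynomial level by level, with a query that has a long answer standing in for each value of the size function, follows Kapron and Cook \cite{KC}.
That an exponentially long answer pays for an exhaustive search is an observation which appears, for instance, in \cite{KaS}.
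We combine these into a handler that can pay for all of its restarts with a constant number of length revisions (Lemma~\ref{lem:restart}).
The lower bounds use oracles that hide a chain of strings, as in \cite[Example~2.10]{KS}, together with the standard union bound over short advice strings.
The new step there is an induction in which each further level of nesting defeats one further factor (Lemma~\ref{lem:nest}).

\subsection*{Preliminaries}

Strings are binary, $\epsilon$ is the empty string, and $\str a^{\le n}$ is $\str a$ truncated to at most $n$ symbols.
Fix a polynomial-time pairing function with polynomial-time projections and $|\tup{\str a,\str b}|\ge|\str a|+|\str b|$.
For $n\ge|\str c|$ let $[\str c]_n:=\str c\one\zero^{n-|\str c|}$.
This string has length $n+1$ and determines $\str c$.

An \textbf{oracle} is a total function from strings to strings, and an \textbf{operator} is a total map from oracles to oracles.
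For classes of operators put $\X\circ\Y:=\{F\circ G\mid F\in\X,\ G\in\Y\}$, and let $\X^k$ be the $k$-fold product.
An oracle machine $M$ computes the operator $F$ if $M^\varphi(\str a)=F(\varphi)(\str a)$ for all $\varphi$ and $\str a$.
As in \cite{KS}, a query costs one step, and reading the answer costs time as usual.
The machines we describe return $\epsilon$ when an input or an answer is not of the expected form.
Polynomials have natural coefficients.
Statement numbers for \cite{KS} refer to the arXiv version of April 2020.

\subsection{Second-order polynomials and their depth}

The \textbf{size} of an oracle is the non-decreasing function $|\varphi|(n):=\max_{|\str a|\le n}|\varphi(\str a)|$.
A \textbf{second-order polynomial} $P(l,n)$ is a term built from $0$, $1$ and $n$ by addition, multiplication and application of the function variable $l$.
Its \textbf{depth} is the maximal nesting of $l$ \cite{KC}; see \cite{LZ} for finer measures.
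For non-decreasing $l$, its value is monotone in $l$, in $n$ and in the value of each subterm.

\begin{definition}
A machine runs in \textbf{polynomial time} if, for some second-order polynomial $P$, its run on any oracle $\varphi$ and input $\str a$ takes at most $P(|\varphi|,|\str a|)$ steps.
The operators computed by such machines form the class $\p$.
The subclass $\p_d$ is obtained by requiring $P$ to have depth at most $d$.
The subclass $\q_d$ is obtained by requiring instead that the length of every query be bounded in the same sense by a second-order polynomial of depth at most $d$.
\end{definition}

Clearly $\p_d\subseteq\q_d$ and $\p=\bigcup_d\p_d$.

\subsection{Strong and moderate polynomial-time}

A \textbf{step-count} of a machine is a function $p$ such that every run takes at most $p(m)$ steps, where $m$ is the maximal length of the input and of the answers received in that run.
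We always choose polynomial step-counts with $p(n)\ge n$.
A \textbf{length revision} is an answer longer than the input and all earlier answers.
A \textbf{lookahead revision} is a query longer than all earlier queries; the first query counts as one.

\begin{definition}
Consider a machine with a polynomial step-count.
It is an \textbf{$\spt$-machine} if the number of length revisions in its runs is bounded by a constant.
It is an \textbf{$\mpt$-machine} if the same holds for lookahead revisions, and a \textbf{$\cz$-machine} if the same holds for the total number of queries.
The corresponding classes of operators are $\spt$, $\mpt$ and $\cz$.
A \textbf{product} is a class $\X_1\circ\dots\circ\X_k$ with $k\ge1$ and each $\X_i\in\{\spt,\mpt\}$.
\end{definition}

The class $\cz$ is due to Seth \cite{Seth}.
It contains the identity operator and is contained in $\spt$.
We use the following published results without further mention.

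\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}
\item A polynomial-time machine has a polynomial step-count \textup{(\cite{Cook}, \cite[Theorem~1.7]{KS})}.
\item All $\spt$-machines and $\mpt$-machines run in polynomial time, and $\spt\subseteq\mpt$ \textup{(\cite{KaS}, \cite[Propositions~2.4, 2.8, 2.9]{KS})}.
\item Answering the queries of one polynomial-time machine by running another gives a polynomial-time machine \textup{(\cite{KaS}, \cite[Theorem~1.4]{KS})}.
\end{enumerate}
\end{fact}

In particular, every product contains $\spt$ and is contained in $\p$.
Step-counts also constrain unfinished runs, as noted in \cite[Lemma~2.2]{KS}.

\begin{lemma}\label{lem:local}
Let $p$ be a polynomial step-count of $M$.
If a run of $M$ has a $t$-th step, and the input and all answers received before this step have length at most $m$, then $t\le p(m)$.
\end{lemma}

\begin{proof}
Change the oracle to $\epsilon$ on all strings not queried before step $t$.
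The new run still has a $t$-th step, and all its answers have length at most $m$.
\end{proof}

\section{Recovering \texorpdfstring{$\p$}{P} by composition}

All our factorizations proceed in the same way.
An inner operator attempts the computation under an assumption about lengths and reports a violation if it finds one.
An outer operator then restarts it under a weaker assumption.
We first provide for the bookkeeping between two attempts.

\subsection{Joins and finitely many calls}

The \textbf{join} of two operators is given by
\[ (H_0\oplus H_1)(\varphi)(i\str u):=H_i(\varphi)(\str u)\quad\text{for } i\in\{\zero,\one\}, \]
with value $\epsilon$ on the empty string.

\begin{lemma}[Closure properties]\label{lem:closure}
Every product is closed under joins.
If $\X=\mpt$, or $\X=\spt\circ\Y$ for a product $\Y$, then $\cz\circ\X=\X$.
\end{lemma}

\begin{proof}
For $\spt$ and $\mpt$, compute the join on $i\str u$ by running the machine for $H_i$ on $\str u$.
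Since $i\str u$ is longer than $\str u$, this creates no new revisions.
For longer products use induction and
\[ (N_0\circ K_0)\oplus(N_1\circ K_1)=N\circ(K_0\oplus K_1), \]
where the machine for $N$ on input $i\str u$ runs the one for $N_i$ on $\str u$ and prefixes each query with $i$.
This again creates no new revisions.

For the second claim only $\cz\circ\X\subseteq\X$ needs proof.
Let $D$ be computed with at most $s$ queries.
If $N$ is computed by an $\mpt$-machine with at most $r$ lookahead revisions, the combined machine for $D\circ N$ runs in polynomial time.
Each of its lookahead revisions is one within a call of $N$, so there are at most $sr$.

Now let $N$ be computed by an $\spt$-machine with at most $r$ length revisions, and let $K\in\Y$.
The operator $E(\varphi)(\str v):=\str v$ lies in $\spt$, so $E\oplus K\in\Y$.
Let $N'$ be computed as follows.
Run $D$.
When it asks $\str v$, first query $\zero\str v$, and abort unless the answer is $\str v$.
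Then run $N$ on $\str v$, prefixing its queries with $\one$, and hand the result to $D$.
This takes polynomial time, and $D\circ N\circ K=N'\circ(E\oplus K)$.
When $N$ is started on $\str v$, an answer of length $|\str v|$ has already been received.
Hence every length revision of $N'$ during this call is a length revision of the call itself.
So there are at most $s(r+1)$ in total, and $N'\in\spt$.
\end{proof}

\subsection{Restarting a computation}

For $r\ge1$ define the \textbf{handler} $W_r$ by the following machine.
On oracle $\psi$ and input $\str a$, set $\str u_0:=\epsilon$.
In round $t=1,2,\dots$ obtain $\str u_t:=\psi(\tup{\str a,\str u_{t-1}})$.
If $\str u_t=\zero\str v$, return $\str v$.
Otherwise abort with result $\epsilon$ if $|\str u_t|<t$, or if $\str u_1,\dots,\str u_t$ have more than $r$ different lengths.
If neither happens, go on to the next round.

There are at most $r+1$ length revisions.
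If the input and all answers have length at most $m$, there are at most $m+1$ rounds, each taking time polynomial in $m$.
Thus $W_r\in\spt$.

When the number of restarts has a polynomial bound known in advance, the handler can be used directly.
This is the argument of \cite[Theorem~3.10]{KS}, in a case where it is valid.

\begin{proposition}[$\p_0\subseteq\spt^2$]\label{prop:base}
An operator computable in time bounded by an ordinary polynomial in the input length is a composition of two operators from $\spt$.
\end{proposition}

\begin{proof}
Let $M$ compute $F$ in time $q(|\str a|)$.
Define $G(\varphi)(\tup{\str a,\str u})$ as follows.
If $\str u=\epsilon$, set $B:=0$.
If $\str u=\one[\str b]_{q(|\str a|)}$, query $\str b$ and set $B:=|\varphi(\str b)|$.
Then run $M$ on $\str a$.
If a query $\str b'$ receives an answer longer than $B$, stop and return $\one[\str b']_{q(|\str a|)}$.
If $M$ finishes, return $\zero F(\varphi)(\str a)$.
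Only the first and the last answer can be length revisions, so $G\in\spt$.

In the run of $W_1$ with oracle $G(\varphi)$, each interruption occurs at a later query of $M$ than the one before.
So there are at most $q(|\str a|)$ interruptions, and all of them produce messages of length $q(|\str a|)+2$.
Hence $W_1$ does not abort, and $F=W_1\circ G$.
\end{proof}

In general no such bound is known in advance.
We then double the assumed bound at each restart.
If there are many restarts, the bound becomes so large that the inner operator can afford one exponentially long message, and this message pays for all further restarts with checkpoints of the same length.

\begin{lemma}[Restart lemma]\label{lem:restart}
Let $F$, $H$ and $V$ be operators and let $r\ge1$.
Call $w_\varphi(\str c):=|V(\varphi)(\str c)|$ the \textbf{weight} of $\str c$.
Suppose that for every $\varphi$ and $\str a$ there is a finite list of \textbf{checkpoints} $\str c_1,\dots,\str c_s$, whose lengths are non-decreasing and take at most $r$ values, such that for all $B\in\NN$
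\[
H(\varphi)(\tup{\str a,\one^B})=
\begin{cases}
\one\str c_i&\text{if $i$ is the least index with } w_\varphi(\str c_i)>B,\\
\zero F(\varphi)(\str a)&\text{if there is no such index.}
\end{cases}
\]
Then $F=W_{2r}\circ D\circ(H\oplus V)$ for some $D\in\cz$.
\end{lemma}

\begin{proof}
We describe how $D$ acts on the oracle $(H\oplus V)(\varphi)$ and the input $\tup{\str a,\str u}$.
If $\str u=\epsilon$ it sets $B:=0$, and if $\str u=\one[\str c]_n$ it sets $B:=2w_\varphi(\str c)$.
It then obtains $H(\varphi)(\tup{\str a,\one^B})$.
A value that starts with $\zero$ is returned unchanged.
If the value is $\one\str c'$, it obtains $w_\varphi(\str c')$ and returns $\one[\str c']_\ell$, where
\[
\ell:=\begin{cases}
|\str c'|+1&\text{if } w_\varphi(\str c')<2^{|\str c'|+1},\\
2^{|\str c'|+1}&\text{otherwise.}
\end{cases}
\]
This takes at most three queries.
In both cases $\ell$ is at most the length of an answer just received, so the step-count is polynomial and $D\in\cz$.

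Run $W_{2r}$ on $\str a$ with the resulting oracle.
Suppose round $t$ uses the bound $B_t$ and reports the checkpoint with index $i_t$, length $n_t$ and weight $w_t$.
Write $\ell_t$ for the corresponding value of $\ell$.
Then $B_1=0$, $w_t>B_t$ and $B_{t+1}=2w_t$.
Hence the weights increase strictly and $w_t\ge2^{t-1}$.
All checkpoints up to index $i_t$ have weight at most $w_t$, so $i_1<i_2<\cdots$.
The first $t$ reported checkpoints are therefore distinct strings of length at most $n_t$, which gives $t<2^{n_t+1}$.

If $w_t\ge2^{n_t+1}$, this says $t<\ell_t$.
Otherwise $2^{t-1}\le w_t<2^{n_t+1}$, so $t\le n_t+1=\ell_t$.
In both cases $|\str u_t|=\ell_t+2\ge t$.
Since $n_t$ takes at most $r$ values, $\ell_t$ takes at most $2r$.
So the handler never aborts.
The list of checkpoints is finite, so eventually none is reported and the handler returns $F(\varphi)(\str a)$.
\end{proof}

\subsection{Trading lookahead revisions for length revisions}

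The first application makes an outer factor strongly polynomial-time.

\begin{proposition}[$\mpt\circ\X\subseteq\spt\circ\cz\circ\X$]\label{prop:trade}
This inclusion holds for $\X=\spt$ and for $\X=\mpt$.
\end{proposition}

\begin{proof}
Let $F$ be computed by an $\mpt$-machine $M$, with at most $r\ge1$ lookahead revisions, whose queries are answered by an $\X$-machine $N$.
Given $\varphi$ and $\str a$, let $\str b_1,\dots,\str b_s$ be the queries of $M$.
Take as checkpoints $\str c_i:=[\str b_i]_{n_i}$, where $n_i:=\max_{j\le i}|\str b_j|$.
Their lengths are non-decreasing and take at most $r$ values.

Let the weight of $[\str b]_n$ be the length of the longest \emph{query} in the run $N^\varphi(\str b)$ if $\X=\mpt$, and the length of the longest \emph{answer} in it if $\X=\spt$.
The weight is $0$ if the run has no queries.
The operator $V$ that returns the weight in unary lies in $\X$, because it interacts with the oracle exactly as $N$ does on $\str b$ and has a longer input.

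To compute $H$ on $\tup{\str a,\one^B}$, run the combination of $M$ and $N$ on $\str a$.
If $\X=\mpt$, begin with a dummy query $\one^B$, and interrupt just before $N$ poses a query longer than $B$.
If $\X=\spt$, interrupt as soon as $N$ receives an answer longer than $B$.
On an interruption during the $i$-th call of $N$ return $\one\str c_i$, and otherwise return $\zero F(\varphi)(\str a)$.
This takes polynomial time.
In the first case there is just one lookahead revision.
In the second case there is at most one length revision, because the input has length at least $B$.
So $H\in\X$.
Now apply Lemma~\ref{lem:restart} and closure under joins.
\end{proof}

Put $\I_1:=\spt$ and $\I_k:=\spt^{k-2}\circ\mpt\circ\spt$ for $k\ge2$, where a zeroth power is omitted.

\begin{corollary}[Normal forms]\label{cor:normal}
For every $k\ge1$ we have $\mpt^k=\spt^{k-1}\circ\mpt$ and $\I_k\subseteq\spt^{k+1}$.
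Every product with $k$ factors equals $\spt^k$, $\I_k$ or $\mpt^k$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:trade}, Lemma~\ref{lem:closure} and $\spt\subseteq\mpt$ give
\[
\mpt\circ\mpt=\spt\circ\mpt
\quad\text{and}\quad
\mpt\circ\spt\circ\Y=\spt\circ\spt\circ\Y
\]
for every product $\Y$.
So in any product, each factor other than the last two may be replaced by $\spt$.
The same holds for the last but one if the last is $\mpt$.
This leaves only the three listed forms, and gives the equation for $\mpt^k$.
Finally, Proposition~\ref{prop:trade} and $\cz\subseteq\spt$ give $\mpt\circ\spt\subseteq\spt^3$, whence $\I_k\subseteq\spt^{k+1}$.
\end{proof}

\subsection{Factorization by depth}

The second application removes one level from a second-order polynomial.

\begin{lemma}\label{lem:peel}
If $F\in\p_{d+1}$, then $F=W_2\circ D\circ(H\oplus V)$ with $D\in\cz$, $V\in\spt$ and $H\in\p_d$.
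The same holds with $\q_{d+1}$ and $\q_d$ in place of $\p_{d+1}$ and $\p_d$.
\end{lemma}

\begin{proof}
Let $M$ be a polynomial-time machine for $F$.
Let $P$, of depth at most $d+1$, bound its running time in the first case and its query lengths in the second.
Consider the innermost applications of $l$ in $P$.
Their arguments are ordinary polynomials in $n$; let $q$ be the sum of these.
Replacing each of these applications by a new number variable $B$ gives a term $P'(l,n,B)$ of depth at most $d$.
For non-decreasing $l$,
\begin{equation}\label{eq:peel}
l(q(n))\le B\quad\Longrightarrow\quad P(l,n)\le P'(l,n,B).
\end{equation}

Given $\varphi$ and $\str a$ with $n=|\str a|$, take as checkpoints the strings $[\str b]_{q(n)}$, where $\str b$ runs in order through those queries of $M$ that have length at most $q(n)$.
They all have the same length.
Put $V(\varphi)([\str b]_m):=\varphi(\str b)$, so that $V\in\spt$.
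On input $\tup{\str a,\one^B}$, the machine for $H$ simulates $M$ on $\str a$.
After each query $\str b$ of length at most $q(n)$ it inspects at most $B+1$ symbols of the answer.
If the answer is longer than $B$, it interrupts and returns $\one[\str b]_{q(n)}$.
If $M$ finishes, it returns $\zero F(\varphi)(\str a)$.
Lemma~\ref{lem:restart} applies with $r=1$, and it remains to bound this machine.

Let $\varphi'$ agree with $\varphi$ on the queries that were posed and caused no interruption, and let it be $\epsilon$ elsewhere.
Then $|\varphi'|\le|\varphi|$ and $|\varphi'|(q(n))\le B$.
The simulated steps, including the posing of the last query, are an initial part of the run $M^{\varphi'}(\str a)$.
Let $n':=|\tup{\str a,\one^B}|$, so that $n'\ge\max\{n,B\}$.
By \eqref{eq:peel},
\[ P(|\varphi'|,n)\le P'(|\varphi'|,n,B)\le P'(|\varphi|,n',n'). \]
The right-hand side is a second-order polynomial of depth at most $d$ in $|\varphi|$ and $n'$.
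In the first case it bounds the number of simulated steps.
The total time is an ordinary polynomial in this number and $n'$, so $H\in\p_d$.
In the second case it bounds all query lengths, and $H$ runs in polynomial time because $M$ does, so $H\in\q_d$.
\end{proof}

\begin{theorem}[$\p_d\subseteq\spt^{d+2}$ and $\q_d\subseteq\mpt^{d+1}$]\label{th:upper}
Both inclusions hold for all $d\ge0$.
\end{theorem}

\begin{proof}
We use induction on $d$.
Proposition~\ref{prop:base} gives $\p_0\subseteq\spt^2$.
If a polynomial-time machine only poses queries of length at most $q(|\str a|)$, an initial dummy query $\one^{q(|\str a|)}$ makes it an $\mpt$-machine.
So $\q_0\subseteq\mpt$.

For the step, let $\X$ be $\spt^{d+2}$ or $\mpt^{d+1}=\spt^d\circ\mpt$, respectively, and decompose $F$ by Lemma~\ref{lem:peel}.
The induction hypothesis gives $H\in\X$, and $V\in\spt\subseteq\X$.
By Lemma~\ref{lem:closure}, $D\circ(H\oplus V)\in\X$.
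Hence $F\in\spt\circ\X$.
\end{proof}

\section{The composition hierarchy}

We now show that no factor in Theorem~\ref{th:upper} can be saved.
The reason is that an inner factor has no memory between calls.
To make it resume work on long random strings, the outer factor must send it a long query.
We arrange that this is necessary more often than the outer factor has lookahead revisions.

\subsection{Chains of keys}

A \textbf{tower} is a list $\T=(M_1,\dots,M_k)$ of $k\ge0$ polynomial-time machines.
We also regard it as a single polynomial-time machine.
The empty tower queries its input and returns the answer.
A non-empty tower runs $M_1$, and answers each query of $M_1$ by a \textbf{call} of $(M_2,\dots,M_k)$.
The \textbf{tails} of $\T$ are the towers $(M_i,\dots,M_k)$ for $1\le i\le k+1$.
Queries of a tower, as opposed to those of $M_1$, are the queries that reach the actual oracle.

A \textbf{chain} consists of distinct strings $\str x_1,\dots,\str x_L$, called \textbf{keys}, and of numbers $e_1,\dots,e_L$, called \textbf{paddings}.
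Its \textbf{shape} is the list of pairs $(|\str x_i|,e_i)$.
For $j\le L$ it determines the oracle
\[
\varphi_j(\str b):=\begin{cases}
\str x_{i+1}\zero^{e_i}&\text{if $\str b=\str x_i$ with $i<j$,}\\
\epsilon&\text{otherwise.}
\end{cases}
\]
The chain is \textbf{generic} for $\T$ if the following holds for all $1<i\le j\le L$:
no tail of $\T$, run with oracle $\varphi_j$ on an input of length at most $|\str x_i|/2$, queries $\str x_i$ without having queried $\str x_{i-1}$ before.

A \textbf{block of scale $S$} is a shape $(s_1,e_1),\dots,(s_L,e_L)$ with $s_1=S$, all $s_i\ge S$, and $e_L=0$.
A \textbf{family} $\sigma$ assigns to each $S\ge1$ a block $\sigma_S$ of scale $S$, such that $\sum_i(s_i+e_i)\le h(S)$ for some polynomial $h$.
We call $h$ a \textbf{size bound} of $\sigma$.

\begin{lemma}[Existence of generic chains]\label{lem:generic}
Let $\T$ be a tower and $\sigma$ a family.
For all large $n$, some chain whose shape is $(n,0)$ followed by $\sigma_{2n}$ is generic for $\T$.
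\end{lemma}

\begin{proof}
Let $\T$ have $k$ machines, let $p$ be a polynomial step-count of all its tails, and put $m:=n+h(2n)$ for a size bound $h$.
Then $m$ bounds the number of keys, their lengths and the lengths of all answers.
Choose keys of the prescribed lengths independently and uniformly at random.
Two of them coincide with probability at most $m^22^{-n}$.

Fix a tail and indices $1<i\le j$.
Fix distinct values for all keys other than $\str x_i$, and let $s\ge n$ be the length prescribed for $\str x_i$.
Let $\psi$ send $\str x_g$ to $\str x_{g+1}\zero^{e_g}$ for $g<j$ with $g\notin\{i-1,i\}$, and everything else to $\epsilon$.
This oracle does not depend on $\str x_i$.
Let $U$ be the set of all queries that the tail poses with oracle $\psi$ on inputs of length at most $s/2$.
It has at most $2^{s/2+1}p(m)$ elements.

If all keys are distinct, $\varphi_j$ and $\psi$ can differ only at $\str x_{i-1}$ and $\str x_i$.
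A run with oracle $\varphi_j$ therefore agrees with the run with oracle $\psi$ up to and including the first query of one of these two keys.
So genericity can fail for this tail and these indices only if $\str x_i\in U$.
This has probability at most $2^{1-n/2}p(m)$.
The total probability of failure is at most
\[ m^22^{-n}+(k+1)\,m^2\,2^{1-n/2}p(m), \]
which tends to $0$.
\end{proof}

We compare operators that can follow a block to its end with towers that cannot.

\begin{definition}\label{def:defeat}
Let $\sigma$ be a family.
\begin{enumerate}
\item An operator $G$ \textbf{traverses} $\sigma$ if the following holds for all large $S$.
Whenever $\str x_1,\dots,\str x_L$ is a chain of shape $\sigma_S$, and $\varphi$ is any oracle with $\varphi(\str x_i)=\str x_{i+1}\zero^{e_i}$ for $i<L$ and $|\varphi(\str x_L)|\le S$, then $G(\varphi)(\str x_1)=\varphi(\str x_L)$.
\item The family $\sigma$ \textbf{defeats} a tower $\T$ if the following holds for all large $S$.
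Take any chain that is generic for $\T$, and any segment $\str x_f,\dots,\str x_j$ of it that has shape $\sigma_S$ and satisfies $f>1$ and $|\varphi_j(\str x_i)|\le S$ for all $i<f$.
Then no run of $\T$ with oracle $\varphi_j$ on an input of length at most $S/2$ queries $\str x_j$.
\end{enumerate}
\end{definition}

In the situation of part~2, all keys of the segment have length at least $S$.
So by genericity, such a run can only reach the keys of the segment \textbf{in order}: none is queried before all earlier ones in the segment have been.

For an operator $G$ put $G^*(\varphi)(\str a):=G(\varphi)\big(\varphi(\str a)^{\le2|\str a|}\big)$.
If $G$ lies in $\p_d$ or in $\q_d$, then so does $G^*$.

\begin{lemma}\label{lem:separate}
If $G$ traverses a family that defeats $\T$, then $\T$ does not compute $G^*$.
\end{lemma}

\begin{proof}
For large $n$ take a chain $\str x_1,\dots,\str x_L$ from Lemma~\ref{lem:generic}, and apply Definition~\ref{def:defeat} with $S=2n$, $f=2$ and $j=L$.
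On input $\str x_1$ and oracle $\varphi_L$, the tower does not query $\str x_L$.
So it returns the same result on the oracle $\varphi'$ obtained by changing the value at $\str x_L$ to $\one$.
But $G^*(\varphi_L)(\str x_1)=\epsilon$ and $G^*(\varphi')(\str x_1)=\one$.
\end{proof}

\subsection{Two hard operators}

The first operator is $\Get(\varphi)(\str x):=\varphi(\str x)^{\le|\str x|}$, which lies in $\p_0$.
It traverses the family whose block of scale $S$ is the single pair $(S,0)$.
This family defeats the empty tower, whose only query is its input and is too short to be the key.

The second operator follows a chain for as long as the answers keep growing.
Define $\Walk(\varphi)(\str x)$ as follows.
Set $\str y:=\str x$.
In round $t=1,2,\dots$ set $\str z:=\varphi(\str y)$ and $\str y:=\str z^{\le|\str x|}$, and return $\str y$ if $|\str z|<|\str x|+t$.
All queries have length at most $|\str x|$, so there are at most $|\varphi|(|\str x|)+1$ rounds.
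Thus $\Walk\in\p_1\cap\q_0$.

\begin{lemma}\label{lem:walk}
For any two $\spt$-machines $M_1$ and $M_2$, the operator $\Walk$ traverses a family that defeats $(M_1,M_2)$.
\end{lemma}

\begin{proof}
Let both machines have the polynomial step-count $p$ and at most $r$ length revisions.
Put
\[ g(m):=(r+1)p(m),\quad m_0:=S,\quad m_{i+1}:=p(S+g(m_i)),\quad L:=g(m_r)+2. \]
The $m_i$ are non-decreasing, and $L$ is a polynomial in $S$.
Let $\sigma_S$ be the block
\[ (S,1),(S,2),\dots,(S,L-1),(S,0). \]
On such a block, $\Walk$ queries the $t$-th key in round $t$.
For $t<L$ the answer has length $S+t$ and it continues, and in round $L$ it returns the answer.
So it traverses $\sigma$.

Consider a run as in part~2 of Definition~\ref{def:defeat}, and call the keys of the segment $\str z_1,\dots,\str z_L$.
The answer to $\str z_t$ has length $S+t$ for $t<L$, and every other answer of the oracle has length at most $S$.

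\emph{Claim.}
Suppose that $M_1$ poses a query at a time when its input and all its answers so far have length at most $m\le m_r$.
Then up to the end of the resulting call no $\str z_t$ with $t>g(m)$ is queried, and the call returns a string of length at most $p(S+g(m))$.

By Lemma~\ref{lem:local}, $M_1$ has posed at most $p(m)$ queries, including this one, each of length at most $p(m)$.
Suppose one of these calls of $M_2$ contains the first query of $\str z_t$ in the whole run, where $p(m)<t<L$.
The answer is longer than the input of the call.
As the keys are reached in order, it is also longer than all earlier answers of the oracle.
So it is a length revision of that call, and there can be at most $r\,p(m)$ such indices $t$.
If a key with index above $g(m)$ were queried, then so would be all keys with indices $p(m)+1,\dots,g(m)+1$.
These are $r\,p(m)+1$ indices below $L$, a contradiction.
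Hence the input and all answers of the current call have length at most $S+g(m)$, which bounds its output by $p(S+g(m))$.
This proves the claim.

By the claim and induction on $i\le r$, as long as $M_1$ has had at most $i$ length revisions, its input and its answers have length at most $m_i$.
So the claim applies to every query of $M_1$ with $m=m_r$.
Since $L>g(m_r)$, the key $\str z_L$ is never queried.
\end{proof}

\subsection{Nesting}

For an operator $G$ define $G^+(\varphi)(\str x)$ as follows.
Set $\str y:=\str x$ and repeat the following $|\str x|$ times:
\begin{enumerate}
\item Set $\str z:=\varphi(\str y)$. If $|\str z|\le|\str x|$, return $\str z$.
\item Set $\str y:=G(\varphi)(\str z)^{\le|\str x|}$.
\end{enumerate}
If the loop runs out, return $\epsilon$.

Throughout, $|\str y|\le|\str x|$ and hence $|\str z|\le|\varphi|(|\str x|)$.
Replacing $n$ by $l(n)$ in a second-order polynomial raises its depth by at most one.
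So $G\in\p_d$ implies $G^+\in\p_{d+1}$, and $G\in\q_d$ implies $G^+\in\q_{d+1}$.

\begin{lemma}[Nesting lemma]\label{lem:nest}
Let $\T=(M_1,\dots,M_k)$ be a tower in which $M_1$ is an $\mpt$-machine.
If $G$ traverses a family that defeats $\T'=(M_2,\dots,M_k)$, then $G^+$ traverses a family that defeats $\T$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the given family and $h$ a size bound for it.
Let $M_1$ have at most $r$ lookahead revisions, and let $p$ be a polynomial step-count of the whole tower $\T$.
Given $S$, put
\[ T_0:=S,\qquad S_i:=2p(T_{i-1}),\qquad T_i:=h(S_i)\qquad(1\le i\le r+1). \]
These are polynomials in $S$, and $S\le T_{i-1}<S_i\le T_i$.
Define a family $\sigma^+$ by concatenation:
\[ \sigma^+_S:=(S,0),\ \sigma_{S_1},\ (S,0),\ \sigma_{S_2},\ \dots,\ (S,0),\ \sigma_{S_{r+1}},\ (S,0). \]
Call the keys at the displayed pairs $\str y_1,\dots,\str y_{r+2}$, and call the part of shape $\sigma_{S_i}$ the $i$-th sub-block.
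Assume that $S\ge r+2$, and that $S$ is large enough for both hypotheses on $\sigma$ to apply at every scale $S_i$.

\emph{$G^+$ traverses $\sigma^+$.}
For $i\le r+1$, the answer to $\str y_i$ is the first key of the $i$-th sub-block and has length $S_i>S$.
The answer to the last key of that sub-block is $\str y_{i+1}$, of length $S\le S_i$.
As $G$ traverses $\sigma$, the $i$-th pass through the loop replaces $\str y_i$ by $\str y_{i+1}$.
The next pass after these $r+1$ returns the answer to $\str y_{r+2}$, which has length at most $S$.

\emph{$\sigma^+$ defeats $\T$.}
Consider a run as in part~2 of Definition~\ref{def:defeat}, and suppose that it queries $\str x_j=\str y_{r+2}$.
Then it reaches all keys of the segment, in order.
Let $\tau_i$ be the step at which $\str y_i$ is first queried.
We show that, for each $i\le r+1$, the machine $M_1$ has a lookahead revision strictly between $\tau_i$ and $\tau_{i+1}$.
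This contradicts the choice of $r$.

Before step $\tau_i$, the only keys with non-empty answers that have been queried precede $\str y_i$ in the chain.
Their answers have length at most $T_{i-1}$, and so does the input.
Lemma~\ref{lem:local} gives $\tau_i\le p(T_{i-1})=S_i/2$.
So every query that $M_1$ has posed up to step $\tau_i$ has length at most $S_i/2$.

Let $\str x_g$ be the last key of the $i$-th sub-block.
It is first queried between $\tau_i$ and $\tau_{i+1}$, during a call of $\T'$ on some query $\str v$ of $M_1$.
None of $\str x_g,\dots,\str x_j$ has been queried before, and $\varphi_j$ and $\varphi_g$ agree outside these keys.
Hence $\T'$ also queries $\str x_g$ when it is run on $\str v$ with oracle $\varphi_g$.
Now the chain is generic for $\T'$, and the sub-block is a segment of shape $\sigma_{S_i}$.
All keys that precede the sub-block have answers of length at most $\max\{T_{i-1},S_i\}=S_i$.
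Since $\sigma$ defeats $\T'$, it follows that $|\str v|>S_i/2$.

Thus $\str v$ is longer than all queries of $M_1$ up to step $\tau_i$.
In particular it is posed after $\tau_i$, and it is posed before $\tau_{i+1}$.
So a lookahead revision occurs between these two steps.
\end{proof}

\begin{theorem}[Lower bounds]\label{th:lower}
For every $k\ge1$,
\[ \p_k\not\subseteq\mpt^k\qquad\text{and}\qquad\p_k\cap\q_{k-1}\not\subseteq\spt^{k+1}. \]
\end{theorem}

\begin{proof}
Let $G$ arise from $\Get$ by $k$ applications of $(\cdot)^+$, so that $G^*\in\p_k$.
Consider any tower of $k$ $\mpt$-machines.
Starting from its empty tail and applying Lemma~\ref{lem:nest} $k$ times, we find a family that $G$ traverses and that defeats the tower.
By Lemma~\ref{lem:separate}, the tower does not compute $G^*$.
So $G^*\notin\mpt^k$.

Now let $G$ arise from $\Walk$ by $k-1$ applications of $(\cdot)^+$, so that $G^*\in\p_k\cap\q_{k-1}$.
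Any operator in $\spt^{k+1}$ is computed by a tower of $k-1$ $\mpt$-machines followed by two $\spt$-machines.
Apply Lemma~\ref{lem:walk} to the last two, then Lemma~\ref{lem:nest} $k-1$ times, and then Lemma~\ref{lem:separate}.
This shows $G^*\notin\spt^{k+1}$.
\end{proof}

\begin{remark}[$\mpt\not\subseteq\spt\circ\spt$]\label{rem:error}
For $k=1$ we obtain that $\Walk^*$ lies in $\q_0\subseteq\mpt$ but not in $\spt\circ\spt$.
This refutes \cite[Theorem~3.10]{KS}.
In the proof given there, the outer machine restarts the inner one each time the simulated machine meets a length revision.
The number of these restarts need not be polynomial in the lengths of the messages that the outer machine receives, so the outer machine need not have a polynomial step-count.
The correct statement is $\mpt\subseteq\mpt\circ\spt\subseteq\spt^3$, from Corollary~\ref{cor:normal}.
\end{remark}

\subsection{The order of the products}

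The upper and lower bounds together give the main result.

\begin{theorem}[$\bigcup_k\spt^k=\p=\bigcup_k\mpt^k$]\label{th:main}
\leavevmode
\begin{enumerate}
\item The closure of $\spt$ under composition is $\p$, and so is that of $\mpt$.
More precisely, $\p_d\subseteq\spt^{d+2}$ and $\p_d\subseteq\mpt^{d+1}$ for all $d\ge0$.
\item For every $d\ge1$ both exponents are optimal: $\p_d\not\subseteq\spt^{d+1}$ and $\p_d\not\subseteq\mpt^d$.
\item Every product equals $\I_k$, $\mpt^k$ or $\spt^{k+1}$ for some $k\ge1$.
For every $k\ge1$, the classes $\mpt^k$ and $\spt^{k+1}$ are incomparable, and
\[ \I_k\subsetneq\mpt^k\subsetneq\I_{k+1},\qquad\I_k\subsetneq\spt^{k+1}\subsetneq\I_{k+1}. \]
In particular, no product is all of $\p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~1 follows from Theorem~\ref{th:upper}, since $\p_d\subseteq\q_d$ and every product is contained in $\p$.
Part~2 is contained in Theorem~\ref{th:lower}.

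For part~3, Corollary~\ref{cor:normal} gives the list of products and the inclusions $\I_k\subseteq\spt^{k+1}$ and $\mpt^k=\spt^{k-1}\circ\mpt\subseteq\I_{k+1}$.
The inclusions $\I_k\subseteq\mpt^k$ and $\spt^{k+1}\subseteq\I_{k+1}$ follow from $\spt\subseteq\mpt$.
Since $\q_{k-1}\subseteq\mpt^k$, Theorem~\ref{th:lower} shows $\mpt^k\not\subseteq\spt^{k+1}$.
If we had $\spt^{k+1}\subseteq\mpt^k$, then
\[ \p_{k+1}\subseteq\mpt^{k+2}=\spt^{k+1}\circ\mpt\subseteq\mpt^{k+1}, \]
contrary to part~2.
So the two classes are incomparable.
If any of the four inclusions were an equality, they would be comparable, so all four are strict.
\end{proof}

A composition is denoted by the lambda-term $\lambda\varphi.F_1(\cdots F_k(\varphi)\cdots)$.
Part~1 therefore contains the completeness half of the main theorem of \cite{KS}, and shows that terms of this one form suffice for operators.

\section{Conclusions and future work}

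Every feasible operator is a finite stack of layers, each of which obeys the length revision rule.
The number of layers cannot be bounded uniformly, and its worst case is determined exactly by the depth of the time bound.
So the least number of factors is a proper complexity measure inside $\p$, as Kapron and Steinberg suggested it might be.
It matters little which revision rule is used: $\spt^k\subseteq\mpt^k\subseteq\spt^{k+2}$, and the constant $2$ is optimal for every $k$.

We leave three questions.
The first is whether $\I_k$ is exactly the intersection of $\mpt^k$ and $\spt^{k+1}$.
The second is whether $\mpt^k$ can be described by a natural condition on the queries of a single machine, as $\mpt$ itself is.
The third is whether the levels of the hierarchy correspond exactly to the nesting depth of procedure calls in the language of \cite{HKMP2}.

\end{document}
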